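\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{conj}[defi]{Conjecture}

\newcommand*{\ch}{\operatorname{ch}}
\newcommand*{\Hom}{\operatorname{Hom}}
\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calB}{\mathcal{B}}
\newcommand*{\calH}{\mathcal{H}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\bbP}{\mathbb{P}}
\newcommand*{\bbR}{\mathbb{R}}
\newcommand*{\pair}[2]{\langle #1, #2 \rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The quadric threefold without wall-crossing]{The generalized
Bogomolov-Gieseker inequality for the quadric threefold without wall-crossing}
\author{Claude}
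\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's theorem that the inequality conjectured by
Bayer, Macr\`i and Toda holds on the smooth quadric threefold. A sign
computation on a Harder-Narasimhan filtration replaces the wall-crossing
reduction on which the earlier proofs depend.
\end{abstract}

\maketitle

\section{Introduction}

The classical Bogomolov-Gieseker inequality bounds the second Chern character
of a $\mu$-semistable sheaf. On a surface this bound is what one needs to
construct stability conditions in the sense of Bridgeland (see \cite{Bri07,
Bri08, AB13}).

On a threefold the same construction only leads to the weaker notion of
tilt-stability. For an ample $\bbR$-divisor $\omega$ and an $\bbR$-divisor $B$,
it is defined on a category of two-term complexes by the slope
$$\nu_{\omega,B} = \frac{\omega \ch_2^B - \frac{\omega^3}{2} \ch_0^B}
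{\omega^2 \ch_1^B}, \qquad \ch^B = e^{-B}\ch.$$
In \cite{BMT14} Bayer, Macr\`i and Toda conjectured that tilt-stable objects
of slope zero satisfy
\begin{equation}
\label{eq:main}
\ch_3^B(E) \leq \frac{\omega^2}{6} \ch_1^B(E),
\end{equation}
and showed that Bridgeland stability conditions result from this bound. It
holds for $\bbP^3$ by \cite{Mac14}, for the smooth quadric by \cite{Sch14}, for
all Fano threefolds of Picard rank one by \cite{Li19}, and in several other
cases, but not in general (see \cite{Sch17}). A version with an error term was
recently obtained for all smooth projective threefolds in \cite{LLPZ26}. Our
purpose is to give an elementary proof of the sharp inequality for the quadric.

\begin{thm}[{\cite{Sch14}}, see Theorem \ref{thm:main}]
On the smooth quadric threefold $Q$, inequality \eqref{eq:main} holds for all
$\omega$, all $B$ and all tilt-semistable objects of slope zero. Consequently,
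the construction of \cite{BMT14} yields a family of Bridgeland stability
conditions on $Q$.
\end{thm}

Two proofs are known to us, and both begin by reducing to small $\omega$.
Schmidt uses the reduction in \cite[Proposition 2.7]{Mac14} and continues with
an exceptional collection containing the spinor bundle. Li uses its refinement
\cite[Theorem 5.4]{BMS16} and finishes with a brief Riemann-Roch argument (see
the remark ending \cite[Section 2]{Li19}). In Li's proof most of the work
therefore lies in the reduction. One follows an object along the curve
$\nu_{\omega,B} = 0$, passes to a Jordan-H\"older factor at each wall, and shows
that the process stops. This requires openness of tilt-stability, local
finiteness of walls, a Bogomolov-Gieseker inequality for tilt-stable complexes,
and control of the discriminant at a wall.

The proof below needs none of these results, and no exceptional collection.
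Besides Serre duality and Riemann-Roch, it uses only the classical inequality
for sheaves and the existence of Harder-Narasimhan filtrations at a dense set
of parameters. The idea is to attach to a tilt-semistable object $E$ an
interval $[x,y]$, the diameter of its numerical wall, and a number $\delta(E)$
such that \eqref{eq:main} reads $\delta(E) \leq 0$. We then take the
Harder-Narasimhan filtration of $E$ at one point $(\alpha,\beta)$ well below
the wall. The intervals of the factors $E_i$ lie in $[x,y]$ and are shorter by
a fixed ratio, and the signs of the cubic $(t-x)(t-\beta)(t-y)$ show
$$\delta(E) \leq \sum_i \delta(E_i).$$
Hence, only intervals of length at most $\frac{1}{2}$ have to be considered,
and for those Li's Riemann-Roch argument applies directly.

To our knowledge this reduction, Proposition \ref{prop:subdivide}, is new. The
closest argument we know is in \cite{LLPZ26}, where a bound on $\ch_3$ for
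large $\omega$ is applied to the Harder-Narasimhan factors of a Frobenius
pullback. Indexing stability by the roots of a polynomial, and expanding Chern
characters at those roots, is the point of view of \cite{Li25}. Our lemmas are
versions of known facts. We name their sources and prove them directly, so that
no wall-crossing enters through a citation.

Section \ref{sec:construction} contains the definitions and the results that we
quote. Section \ref{sec:quadric} collects numerical facts about $Q$, and the
theorem is proved in Section \ref{sec:main}.

\subsection*{Notation}

Throughout, $Q \subset \bbP^4$ is a smooth complex quadric threefold with
hyperplane class $H$. The Picard group is generated by $H$, and we have
$H^3 = 2$ and $K_Q = -3H$. Thus $\omega = \alpha H$ and $B = \beta H$ with
$\alpha > 0$ and $\beta \in \bbR$, and we use $\alpha$, $\beta$ as indices. The
cohomology sheaves of $E \in D^b(Q)$ are written $\calH^i(E)$.

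\section{Construction of Stability Conditions}
\label{sec:construction}

The slope of a coherent sheaf $V$ is $\mu(V) = H^2\ch_1(V)/(H^3\ch_0(V))$,
where torsion sheaves have slope $+\infty$. By \emph{the slopes of $V$} we mean
those of its Harder-Narasimhan factors. For $c \in \bbR$, let $V_{>c} \subset V$
be the step of the filtration formed by the factors of slope greater than $c$,
and let $V_{\leq c} = V/V_{>c}$.

\begin{thm}[Bogomolov, Gieseker, see {\cite[Theorem 7.3.1]{HL10}}]
\label{thm:bogomolov}
A torsion-free $\mu$-semistable sheaf $V$ satisfies
$H(\ch_1(V)^2 - 2\ch_0(V)\ch_2(V)) \geq 0$.
\end{thm}

The category $\calB^{\beta}$ consists of all $E \in D^b(Q)$ with cohomology in
degrees $-1$ and $0$ such that the slopes of $\calH^{-1}(E)$ are at most
$\beta$ and those of $\calH^0(E)$ are greater than $\beta$. It is the heart of
a bounded t-structure, so its short exact sequences are the distinguished
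triangles with all three terms in $\calB^{\beta}$. In particular, any
$E \in \calB^{\beta}$ has the subobjects $\calH^{-1}(E)_{>c}[1]$ and the
quotients $\calH^0(E)_{\leq c}$.

The slope $\nu_{\alpha,\beta}$ is given on $\calB^{\beta}$ by the formula in
the introduction, with value $+\infty$ if the denominator vanishes. A nonzero
object $E$ is \emph{$\nu_{\alpha,\beta}$-semistable} if
$\nu_{\alpha,\beta}(F) \leq \nu_{\alpha,\beta}(E/F)$ for all nonzero proper
subobjects $F$, and \emph{stable} if these inequalities are strict.

\begin{thm}[{\cite[Lemma 3.2.4]{BMT14}}]
\label{thm:hn}
If $\sqrt{3}\alpha$ and $\beta$ are rational, then every nonzero object of
$\calB^{\beta}$ has a finite filtration whose factors are
$\nu_{\alpha,\beta}$-semistable with strictly decreasing slopes.
\end{thm}

The factor $\sqrt{3}$ occurs because we normalize $\omega$ as in \cite{Mac14,
Sch14}. The statement to be proved is the following, for arbitrary real
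parameters.

\begin{conj}[{\cite[Conjecture 1.3.1]{BMT14}}]
\label{conj:main}
For all $\alpha > 0$ and $\beta \in \bbR$, every
$\nu_{\alpha,\beta}$-semistable $E \in \calB^{\beta}$ with
$\nu_{\alpha,\beta}(E) = 0$ satisfies \eqref{eq:main}.
\end{conj}

Let $\calA^{\alpha,\beta}$ be the extension closure of the
$\nu_{\alpha,\beta}$-semistable objects of positive slope and the shifts by
$[1]$ of those of non-positive slope, and set
$$Z_{\alpha,\beta,s} = (-\ch_3^B + s\omega^2\ch_1^B) +
i\Bigl(\omega\ch_2^B - \frac{\omega^3}{2}\ch_0^B\Bigr).$$
Conjecture \ref{conj:main} implies that $(Z_{\alpha,\beta,s},
\calA^{\alpha,\beta})$ is a Bridgeland stability condition for all $\alpha > 0$,
$\beta \in \bbR$ and $s > \frac{1}{6}$ (see \cite[Corollary 5.2.4]{BMT14} and
\cite[Theorem 4.2 and Section 8]{BMS16}). This implication gives the second
assertion of the theorem in the introduction and plays no role in the proof of
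the inequality.

\section{Quadric Threefold}
\label{sec:quadric}

It is convenient to view a Chern character as a linear form on real polynomials
$f(t)$ of degree at most three. We define $\pair{f}{E}$ by
$\pair{t^i}{E} = i!\,H^{3-i}\ch_i(E)/H^3$. The pairing is additive in $E$, and
we have
\begin{equation}
\label{eq:twist}
\pair{f}{\calO(m)} = f(m), \qquad
\pair{(t-\beta)^i}{E} = \frac{i!}{2}\,H^{3-i}\ch_i^{\beta}(E),
\end{equation}
the latter by the binomial theorem. The tilt slope becomes
\begin{equation}
\label{eq:nu}
\nu_{\alpha,\beta}(E) =
\frac{\pair{(t-\beta)^2 - \alpha^2}{E}}{2\alpha\pair{t-\beta}{E}}.
\end{equation}
The Riemann-Roch formula on $Q$ is
$\chi = \ch_3 + \frac{3}{2}H\ch_2 + \frac{13}{12}H^2\ch_1 + \ch_0$, and
therefore
\begin{equation}
\label{eq:rr}
3\chi(\calO(m),E) = \pair{P(t-m)}{E}, \qquad
P(t) = (t+1)(t+\tfrac{3}{2})(t+2).
\end{equation}

Theorem \ref{thm:bogomolov} is used only through the next lemma. Part (ii) is
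essentially \cite[Lemma 3.2.1]{BMT14}.

\begin{lem}
\label{lem:signs}
Let $x < \beta < y$ and $g = (t-x)(t-y)$.
\begin{enumerate}
\item If all slopes of a sheaf $V$ lie in $[x,y]$, then $\pair{g}{V} \leq 0$.
The inequality is strict if one of them lies in $(x,y)$.
\item Any $F \in \calB^{\beta}$ satisfies $\pair{t-\beta}{F} \geq 0$. In case
of equality we have $\pair{g}{F} \geq 0$. If both numbers vanish, then $F$ is a
sheaf of finite length.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we may assume that $V$ is semistable of slope $\mu$. Then
$\pair{t-\mu}{V} = 0$, and Theorem \ref{thm:bogomolov} says
$\pair{(t-\mu)^2}{V} \leq 0$. Expanding $g$ at $\mu$ gives
$\pair{g}{V} \leq g(\mu)\ch_0(V)$.

In (ii) both $\calH^0(F)$ and $\calH^{-1}(F)[1]$ pair non-negatively with
$t-\beta$. If $\pair{t-\beta}{F} = 0$, then $\calH^0(F)$ is supported in
dimension at most one and all slopes of $\calH^{-1}(F)$ equal $\beta$. Hence,
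$\pair{g}{F}$ is the sum of the non-negative numbers $H\ch_2(\calH^0(F))$ and
$-\pair{g}{\calH^{-1}(F)}$. The first vanishes only if $\calH^0(F)$ has finite
length, and by (i) the second vanishes only if $\calH^{-1}(F) = 0$.
\end{proof}

\section{Main Result}
\label{sec:main}

\begin{thm}
\label{thm:main}
Conjecture \ref{conj:main} is true on $Q$.
\end{thm}

We start by expressing semistability in terms of an interval. Whenever $x < y$
are given, $g$ denotes the polynomial $(t-x)(t-y)$.

\begin{defi}
\label{def:interval}
Let $x < \beta < y$. A nonzero object $E \in \calB^{\beta}$ with
$\pair{g}{E} = 0$ is \emph{$[x,y]$-semistable at $\beta$} if
\begin{enumerate}
\item $\pair{g}{F} \leq 0$ for all subobjects $F$ of $E$ in $\calB^{\beta}$, or
equivalently $\pair{g}{G} \geq 0$ for all quotients $G$, and
\item $\Hom(T,E) = 0$ for all sheaves $T$ of finite length.
\end{enumerate}
\end{defi}

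\begin{lem}
\label{lem:interval}
A $\nu_{\alpha,\beta}$-semistable object $E$ of finite slope $\nu$ is
$[x,y]$-semistable at $\beta$ for
$$x = \beta + \alpha\bigl(\nu - \sqrt{\nu^2+1}\bigr), \qquad
y = \beta + \alpha\bigl(\nu + \sqrt{\nu^2+1}\bigr).$$
Both numbers increase with $\nu$, and $(\beta-x)(y-\beta) = \alpha^2$.
\end{lem}

\begin{proof}
The last sentence is clear. We have
$g = (t-\beta)^2 - 2\alpha\nu(t-\beta) - \alpha^2$. By \eqref{eq:nu}, the number
$\pair{g}{F}$ has the sign of $\nu_{\alpha,\beta}(F) - \nu$ for any
$F \in \calB^{\beta}$ of finite slope. In particular, $\pair{g}{E} = 0$.

A nonzero subobject $F \subset E$ has finite slope, since otherwise $E/F$ would
have finite slope and $F$ would destabilize $E$. This gives (ii), because the
image of a map $T \to E$ pairs to zero with $t-\beta$. If $\pair{g}{F} > 0$,
then $\pair{g}{E/F} < 0$, so $E/F$ has finite slope by Lemma
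\ref{lem:signs}(ii). We get the contradiction
$\nu_{\alpha,\beta}(F) > \nu > \nu_{\alpha,\beta}(E/F)$.
\end{proof}

The next lemma is a form of Bertram's nested wall theorem (see \cite{Mcc14} and
\cite[Lemma 4.3]{BMS16}).

\begin{lem}
\label{lem:slide}
If $E$ is $[x,y]$-semistable at $\beta$, then it is $[x,y]$-semistable at every
$\gamma \in (x,y)$.
\end{lem}

\begin{proof}
The sheaves $\calH^0(E)_{\leq\gamma}$ and $\calH^{-1}(E)_{>\gamma}$ have all
their slopes between $\beta$ and $\gamma$. The first is a quotient of $E$ in
$\calB^{\beta}$ and the shift of the second is a subobject, so both sheaves
pair non-negatively with $g$. They vanish by Lemma \ref{lem:signs}(i), which
means $E \in \calB^{\gamma}$.

It remains to check (i) for an exact sequence $0 \to F \to E \to G \to 0$ in
$\calB^{\gamma}$. Note that $\calH^{-1}(F)$ is a subsheaf of $\calH^{-1}(E)$
and $\calH^0(G)$ is a quotient sheaf of $\calH^0(E)$.

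If $\gamma < \beta$, it follows that every quotient of $E$ in $\calB^{\gamma}$
lies in $\calB^{\beta}$. Let $V = \calH^0(F)_{\leq\beta}$ and let $F'$ be the
kernel of $F \to V$ in $\calB^{\gamma}$. Then $F'$ and $E/F'$ lie in
$\calB^{\beta}$, so $F'$ is a subobject of $E$ there as well. The slopes of $V$
are in $(\gamma,\beta]$, and thus
$\pair{g}{F} = \pair{g}{F'} + \pair{g}{V} \leq 0$.

If $\gamma > \beta$, then every subobject of $E$ in $\calB^{\gamma}$ lies in
$\calB^{\beta}$. Let $V = \calH^{-1}(G)_{>\beta}$ and $G' = G/V[1]$. Then $G'$
lies in $\calB^{\beta}$, so it is a quotient of $E$ there as well. The slopes
of $V$ are in $(\beta,\gamma]$, and thus
$\pair{g}{G} = \pair{g}{G'} - \pair{g}{V} \geq 0$.
\end{proof}

From now on we omit the words ``at $\beta$''. For an $[x,y]$-semistable object
$E$ we set
$$a = \frac{\pair{t-x}{E}}{y-x}, \qquad b = \frac{\pair{t-y}{E}}{y-x}, \qquad
\delta = \pair{tg}{E},$$
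and call $\delta$ the \emph{defect} of $E$ on $[x,y]$. If $f_3$ is the
coefficient of $t^3$ in $f$, then
\begin{equation}
\label{eq:class}
\pair{f}{E} = a f(y) - b f(x) + \delta f_3,
\end{equation}
as one checks on the basis $t-x$, $t-y$, $g$, $tg$. By Lemma \ref{lem:slide} we
have $\pair{t-\gamma}{E} \geq 0$ for all $\gamma \in (x,y)$, and hence
$a, b \geq 0$. Moreover, $a$ and $b$ are not both zero. Otherwise $E$ would
have finite length by Lemma \ref{lem:signs}(ii), contrary to Definition
\ref{def:interval}(ii).

Our goal is to show $\delta \leq 0$. The key step reduces this to short
intervals.

\begin{prop}
\label{prop:subdivide}
Let $E$ be $[x,y]$-semistable with defect $\delta$. Then there are finitely
many $[x_i,y_i]$-semistable objects $E_i$ with defects $\delta_i$ such that
$$y_i - x_i \leq \frac{5}{6}(y-x) \qquad \text{and} \qquad
\delta \leq \sum_i \delta_i.$$
\end{prop}

\begin{proof}
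Let $\ell = y-x$. Choose $\beta$ in the middle third of $[x,y]$ and
$0 < \alpha < \ell/6$ such that Theorem \ref{thm:hn} applies, and let
$E_1, \ldots, E_n$ be the Harder-Narasimhan factors of $E \in \calB^{\beta}$.
The subobject $E_1$ has $\pair{g}{E_1} \leq 0$ and is not of finite length. By
Lemma \ref{lem:signs}(ii) its slope is finite, and so are the slopes of the
other factors. Lemma \ref{lem:interval} shows that $E_i$ is
$[x_i,y_i]$-semistable, where $x_i$ and $y_i$ decrease with $i$ and
\begin{equation}
\label{eq:product}
(\beta-x_i)(y_i-\beta) = \alpha^2 < (\beta-x)(y-\beta).
\end{equation}
Let $a_i$, $b_i$, $\delta_i$ be the coefficients of $E_i$ in \eqref{eq:class}.

If $y_1 > y$, then \eqref{eq:product} forces $x < x_1 < \beta$, and
$\pair{g}{E_1} = a_1 g(y_1) - b_1 g(x_1) > 0$. This is impossible for a
subobject of $E$. Likewise, $x_n < x$ forces $\beta < y_n < y$ and
$\pair{g}{E_n} < 0$, which is impossible for a quotient. Hence, for all $i$,
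$$x \leq x_i < \beta < y_i \leq y.$$
The numbers $\beta - x_i$ and $y_i - \beta$ are thus at most $2\ell/3$, and by
\eqref{eq:product} the smaller one is at most $\alpha$. This gives
$y_i - x_i \leq 5\ell/6$.

Finally, $f = (t-x)(t-\beta)(t-y)$ is non-negative on $[x,\beta]$ and
non-positive on $[\beta,y]$. Applying \eqref{eq:class} to $E$ and to each $E_i$
yields
\[
\delta = \pair{f}{E}
= \sum_i \bigl(a_i f(y_i) - b_i f(x_i) + \delta_i\bigr)
\leq \sum_i \delta_i. \qedhere
\]
\end{proof}

For short intervals we need two vanishing statements. They reflect the
tilt-stability of line bundles (see \cite{AB13} and
\cite[Proposition 7.4.1]{BMT14}).

\begin{lem}
\label{lem:vanishing}
Let $E$ be $[x,y]$-semistable and let $m$ be an integer. Then
$\Hom(\calO(m),E) = 0$ if $m > y$, and $\Hom(E,\calO(m)[1]) = 0$ if $m < x$.
\end{lem}

\begin{proof}
Fix $\beta \in (x,y)$ and write $g = h + c(t-\beta)$ with $c = g(m)/(m-\beta)$.
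The monic quadratic $h$ satisfies $h(m) = 0$ and $h(\beta) < 0$. By Lemma
\ref{lem:signs}(i), we have $\pair{h}{K} \leq 0$ for any sheaf $K$ whose slopes
lie in the closed interval between $\beta$ and $m$.

Assume $m > y$, so that $c > 0$. Let $K$ and $I$ be the kernel and the image in
$\calB^{\beta}$ of a map $\calO(m) \to E$. Then $K$ is a sheaf, and the exact
sequence $0 \to \calH^{-1}(I) \to K \to \calO(m)$ shows that its slopes lie in
$(\beta,m]$. In
$$0 \geq \pair{g}{I} = -\pair{h}{K} + c\pair{t-\beta}{I}$$
both summands are non-negative, so they vanish. By Lemma \ref{lem:signs}(ii)
the subobject $I \subset E$ has finite length, and hence $I = 0$.

Assume $m < x$, so that $c < 0$. Let $I$ be the image in $\calB^{\beta}$ of a
map $E \to \calO(m)[1]$. The cokernel is $K[1]$ for a sheaf $K$, and the exact
sequence $\calO(m) \to K \to \calH^0(I) \to 0$ shows that the slopes of $K$ lie
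in $[m,\beta]$. In
$$0 \leq \pair{g}{I} = \pair{h}{K} + c\pair{t-\beta}{I}$$
both summands are non-positive, so again $I$ has finite length. Then
$\Ext^1(I,\calO(m)) = 0$ by Serre duality, and the map is zero.
\end{proof}

The last lemma is the argument of \cite[Section 2]{Li19}, carried out on an
interval instead of in the limit $\alpha \to 0$.

\begin{lem}
\label{lem:short}
If $E$ is $[x,y]$-semistable and $y - x \leq \frac{1}{2}$, then
$\delta \leq 0$.
\end{lem}

\begin{proof}
Let $m$ be an integer with $m-3 < x$ and $y < m$. The objects $E$, $\calO(m)$
and $\calO(m-3)[1]$ lie in $\calB^{\beta}$ for $\beta \in (x,y)$, so there are
no negative $\Ext$ groups between them. By Lemma \ref{lem:vanishing} and Serre
duality,
$$\Ext^i(\calO(m),E) \cong \Ext^{2-i}(E,\calO(m-3)[1])^{\vee}$$
vanishes for $i \leq 0$ and for $i \geq 2$. Setting $u = P(x-m)$ and
$v = P(y-m)$, we get from \eqref{eq:rr} and \eqref{eq:class} that
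$$0 \geq 3\chi(\calO(m),E) = av - bu + \delta.$$
It suffices to choose $m$ with $av \geq bu$. Recall that $P$ is the monic cubic
with roots $-2$, $-\frac{3}{2}$ and $-1$.

If $a \geq b$, take $m$ with $-1 \leq y-m < 0$. Then $x-m \geq -\frac{3}{2}$,
so $v \geq \max\{0,u\}$ and $av \geq bv \geq bu$. If $a < b$, take $m$ with
$-3 < x-m \leq -2$. Then $y-m \leq -\frac{3}{2}$, so $u \leq \min\{0,v\}$ and
$av \geq au \geq bu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:short}, Proposition \ref{prop:subdivide} and induction on $N$,
every $[x,y]$-semistable object with $y-x \leq \frac{1}{2}(\frac{6}{5})^N$ has
non-positive defect. Hence, $\delta \leq 0$ holds on all intervals.

Let $E$ be $\nu_{\alpha,\beta}$-semistable of slope zero, for any real
$\alpha > 0$ and $\beta$. By Lemma \ref{lem:interval} it is
$[\beta-\alpha,\beta+\alpha]$-semistable, and \eqref{eq:class} and
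\eqref{eq:twist} give
\[
0 \geq \delta = \pair{(t-\beta)^3 - \alpha^2(t-\beta)}{E}
= 3\Bigl(\ch_3^B(E) - \frac{\omega^2}{6}\ch_1^B(E)\Bigr). \qedhere
\]
\end{proof}

\end{document}
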